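# The denominator conjecture for surfaces: true in genus zero, false in genus at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The denominator conjecture of Fomin and Zelevinsky says that a cluster monomial is determined by its denominator vector. We prove it for every tagged triangulation whose loops are all separating, and hence for every initial seed of every surface of genus zero. We disprove it for every surface of genus at least two, and for every torus with at least three punctures and boundary components in total. On these surfaces, arbitrarily many cluster variables can share a denominator vector.

## 1. Introduction

Write a cluster monomial in an initial cluster as $P(x)/\prod x_i^{d_i}$, where no $x_i$ divides the polynomial $P$. Fomin and Zelevinsky conjectured that the *denominator vector* $d=(d_i)$ determines the cluster monomial [FZ1, Conjecture 4.17; FZ2, Conjecture 7.6]. This would imply that the denominator vectors of each cluster are linearly independent.

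**Previous results.** The conjecture holds in rank two [SZ], for acyclic initial seeds [CK, RS], and in finite type [FG3]. In skew-symmetric affine type, distinct cluster *variables* have distinct denominator vectors for every initial seed [FG1]. Fei [Fe] found a counterexample of rank four, and Yurikusa [Y] asks for which cluster algebras the conjecture holds.

For surfaces, Fu and Geng [FG2] proved it for triangulations without loops in which each puncture is joined to the boundary by a conjugate pair of arcs. Yurikusa [Y, Theorem 1.7] proved it, more generally, when there are neither loops nor arcs joining two punctures.

**New results.** Let $S$ be a marked surface in the sense of [FST]; in particular, $S$ is not a sphere with at most three punctures. Let $g$ be its genus and $h$ its total number of punctures and boundary components.

**Theorem A.** *Let $T$ be a tagged triangulation in which every loop separates $S$. With respect to $T$, distinct cluster monomials have distinct denominator vectors.*

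Thus the conjecture holds for **every initial seed in genus zero**, including the affine types $\widetilde A$ and $\widetilde D$. It also holds for every triangulation without loops, in any genus.

**Theorem B.** *Suppose that $g\ge2$, or that $g=1$ and $h\ge3$. There is a triangulation of $S$ with respect to which:*

1. *for every $r$, some $r$ distinct cluster variables have the same denominator vector;*
2. *some cluster has linearly dependent denominator vectors.*

Together these decide, for every surface except the tori with $h\le2$, whether the conjecture holds for all initial seeds. We do not decide those tori here.

The arXiv version of [Y, Theorem 1.7] also asserts the conjecture for all once-punctured closed surfaces, as an application of a theorem on $f$-vectors. Theorem B contradicts this assertion for $g\ge2$. In our examples crossing numbers distinguish the arcs, but a correction term in the denominator cancels the difference. Example 3.1 can be checked by counting letters.

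**Method.** Buan and Marsh [BM] showed that, in affine type, a denominator vector is a dimension vector diminished at the initial summands that are not bricks. In the annulus these summands are the loops, and the corresponding correction on a general surface is given in [FST]. We treat this correction as a piecewise linear operator and ask when it can be undone. Separating loops form a tree, along which this is possible. Nonseparating loops can produce a kernel.

## 2. Denominators and curve systems

Write $[u]_+=\max(u,0)$. We use the following facts from [FST, Theorems 7.11 and 8.6] and [FT].

Cluster monomials correspond to multisets of pairwise compatible tagged arcs (plain arcs only, if $S$ is closed with one puncture). The denominator exponent of $\gamma$ at an initial tagged arc $\alpha$ is

$$d_\alpha(\gamma)=\#\text{crossings}-\#\text{passages}-\mathbf 1_{\text{same underlying arc}}+\#\text{conflicting ends}.\tag{1}$$

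A *conflicting end* is an end of $\gamma$ at an endpoint of $\alpha$, tagged differently from $\alpha$ there. Passages occur only when $\alpha$ is a loop, say at $p$. Its ends divide the corners of the triangulation at $p$ into two *sectors*. A *passage* is a segment of $\gamma$ that turns around $p$ through a whole sector. At a boundary point we count the exterior of $S$ as an extra corner, which no curve enters.

Changing all tags at a puncture preserves (1), so we may represent $T$ by an ideal triangulation. In a self-folded triangle with radius $r$ and loop $\ell$, call the enclosed puncture *inner*. The index $\ell$ stands for $r$ notched at the inner puncture.

A *noose* is a loop cutting out a once-punctured monogon. It *encloses* that puncture and goes *around* the arc inside the monogon. It is a *$T$-noose* if that arc belongs to $T$.

A *curve system* is a finite noncrossing family of plain arcs and noncontractible simple closed curves. Repetitions, nooses and curves around a single puncture are allowed. For $\alpha\in T$, let $a_\alpha$ be the number of crossings with $\alpha$ minus the multiplicity of $\alpha$. Put $a=0$ on boundary segments. These are the usual normal coordinates (cf. [M]). They determine the system, and every vector in $(2\mathbb Z)^T$ occurs.

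For a corner $c$, let $n_c$ count the segments cutting off $c$, and let $t_c$ count the segments from $c$ to the opposite side. These extend to continuous homogeneous piecewise linear functions of $a\in\mathbb R^T$. Put

$$m_\alpha=\max_{\text{sectors of }\alpha}\ \min_{c\text{ in the sector}}n_c$$

for loops, and $m_\alpha=0$ otherwise. Define $\Phi(a)=a-m(a)$. If no closed curve goes around a puncture, $m_\alpha$ is the number of passages, so $\Phi$ is additive over components.

For a puncture $p$, let $\chi_p$ be the indicator vector of the arcs of $T$ incident with $p$. Put

$$\sigma_p=\#\{\text{ends at }p\}-2\,\#\{\text{closed curves around }p\}-\#\{T\text{-nooses based at or enclosing }p\}.$$

For a cluster monomial, let $\nu_p$ be the number of plain ends at $p$ minus the number of notched ends.

**Lemma 2.1.** *Let $\Gamma$ be a cluster monomial with $\nu_p\ge0$ at inner punctures, and put $k_p=[-\nu_p]_+$. There is a curve system $a$ such that $(a,k)$ determines $\Gamma$ and*

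$$d(\Gamma)=\Phi(a)+\sum_p k_p\chi_p,\qquad \sigma_p(a)=|\nu_p|.$$

*If all tags of $\Gamma$ are plain, the system is $\Gamma$ itself.*

*Proof.* Changing the tags wherever $\nu_p<0$ subtracts $\sum k_p\chi_p$ from $d$. So assume $\nu\ge0$.

An arc $\gamma'$ of $\Gamma$ notched at $p$ now differs in just that tag from a plain arc $\gamma$ of at least the same multiplicity. No other arc ends at $p$. Let $\gamma^\circ$ be the noose around $\gamma$ enclosing $p$. If $\gamma\notin T$, replace each $\gamma'$ together with one $\gamma$ by $\gamma^\circ$. If $\gamma\in T$, replace each $\gamma'$ alone by $\gamma^\circ$. This is reversible and gives $\sigma=\nu$.

Suppose $\alpha$ is not the loop of a self-folded triangle. By (1), $d_\alpha=\Phi_\alpha$ on plain arcs, and $d_\alpha(\gamma')=d_\alpha(\gamma)+\chi_p(\alpha)$. The noose consists of two strands along $\gamma$ and a turn around $p$. The turn crosses every end of $T$ at $p$, except that of $\gamma$ if $\gamma\in T$. It makes one passage for each loop at $p$. No other passage is created, since that would require $\gamma$ to cut off the corner in which it ends. Hence

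$$\Phi_\alpha(\gamma^\circ)=\begin{cases}2d_\alpha(\gamma)+\chi_p(\alpha),&\gamma\notin T,\\ \chi_p(\alpha)-\mathbf 1_{\alpha=\gamma},&\gamma\in T,\end{cases}$$

as required.

For a self-folded triangle with inner puncture $p$, (1) gives $d_\ell-d_r=\nu_p$. It remains to check that $\Phi_\ell-\Phi_r=\sigma_p$. The arcs $r$ and $\ell$ contribute $1$ and $-1$ to both sides. A segment inside $\ell$ contributes $1$ if it ends at $p$, and $0$ if it crosses $r$. The only arc with a passage through the outer sector is the $T$-noose around $r$ based at $p$, for which both sides equal $2-1$. ∎

## 3. Proof of Theorem B

### The triangulation

Take seven loops at a point $p$, with their ends in the cyclic order

$$L\ A\ Z\ Z\ B\ C\ D\ L\ B\ A\ D\ Y\ Y\ C.\tag{2}$$

The faces are the triangles $LAD$, $AZB$, $BCL$, $CDY$ and two monogons, bounded by $Z$ and $Y$. They form a torus.

If $g+h\ge4$, distribute the other $g-1$ handles and $h-1$ punctures or boundary components between the monogons, at least one in each. Triangulate them arbitrarily. The only other case is $(g,h)=(2,1)$. There, join the monogons by a tube and triangulate the resulting annulus by two arcs $E,E'$.

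If $S$ has a puncture, let $p$ be one. Otherwise double $L$, and insert a boundary component at $p$ between the two copies, at their ends between $C$ and $A$. Complete the triangulation so that the two copies bound a common triangle. In what follows, "$L$" then means crossing both copies within that triangle.

### A relation between disjoint curves

Name corners by consecutive letters of (2). Let $ZZ$ and $YY$ denote the entire inner sectors of $Z$ and $Y$. Consider the curve system with the following numbers $n_c$.

| LA | AZ | ZZ | ZB | BC | CD | DL | LB | BA | AD | DY | YY | YC | CL |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 0 | 2 | 4 | 6 | 3 | 1 | 4 | 4 | 1 | 3 | 6 | 4 | 2 | 0 |

Number the crossings on $A,B,C,D$ from the end that occurs first in (2). Tracing the strands gives three disjoint closed curves:

$$\begin{aligned}\kappa&=A_2ZZB_2\,C_2YYD_6,\\ \rho&=B_4ZZB_5\,L\,D_3YYD_4\,L,\\ \tau&=A_1ZZB_1\,C_1D_1\,L\,B_7A_3\,D_7YYC_3\,B_3ZZB_6\,L\,D_2YYD_5.\end{aligned}$$

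The corners $LA$ and $CL$ are unused. So the only possible passages for the seven loops are the following words and their reverses:

$$AZZBCDLBA,\quad BCDLB,\quad CDLBADYYC,\quad DLBAD,\quad ZZ,\quad YY.\tag{3}$$

The first four occur once each in $\tau$, and not in $\kappa$ or $\rho$. In the coordinates $(A,B,C,D,L,Z,Y)$ we obtain:

| curve | $a$ | $\Phi$ |
|---|---|---|
| $\kappa$ | $(1,1,1,1,0,2,2)$ | $(1,1,1,1,0,1,1)$ |
| $\rho$ | $(0,2,0,2,2,2,2)$ | $(0,2,0,2,2,1,1)$ |
| $\tau$ | $(2,4,2,4,2,4,4)$ | $(1,3,1,3,2,2,2)$ |

If $g+h\ge4$, each coordinate inside a monogon is proportional to the number of occurrences of $ZZ$ or $YY$. Hence

$$\Phi(\tau)=\Phi(\kappa)+\Phi(\rho).$$

If $(g,h)=(2,1)$, the $E$- and $E'$-coordinates of $\Phi(\kappa),\Phi(\rho),\Phi(\tau)$ are $2$, $2$ and $4-1$. The core $\omega$ of the tube is disjoint from all three curves, and $\Phi(\omega)$ is $1$ at $E,E'$ and $0$ elsewhere. Hence $\Phi(\tau)+\Phi(\omega)=\Phi(\kappa)+\Phi(\rho)$.

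In both cases we have disjoint, pairwise nonisotopic curves $\eta_i$, none around a puncture, and signs $c_i$, with

$$\sum c_i\Phi(\eta_i)=0,\qquad \sum c_i\,a(\eta_i)\ne0.\tag{4}$$

### Twisting

For an arc $\gamma$, let $\gamma_N$ be its image under $N_i$ Dehn twists about each $\eta_i$. Write $\iota$ for geometric intersection number. When all $N_i$ are large,

$$\Phi(\gamma_N)=\text{const}+\sum_iN_i\,\iota(\gamma,\eta_i)\,\Phi(\eta_i),\tag{5}$$

and the same formula holds with $a$ in place of $\Phi$.

To see this, regard curves as reduced paths in the dual graph of $T$. Twisting inserts an $N_i$-th power of the cyclic word of $\eta_i$, or of its inverse, at each intersection. In the universal covering tree, consecutive insertions follow distinct axes, which have bounded overlap. An axis also has bounded overlap with a path turning around an endpoint of $\gamma$. Thus cancellation is bounded independently of $N$. Increasing a large $N_i$ by one therefore inserts one period into each of $\iota(\gamma,\eta_i)$ long periodic subwords. Both $a$ and $\Phi$ are linear combinations of counts of finitely many subwords, so (5) follows.

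Take $\gamma=B$, or $\gamma=E$ in the tube case. It crosses every $\eta_i$. Choose an integer vector $b\ne0$ with $(b_i\,\iota(\gamma,\eta_i))_i$ proportional to $(c_i)$. For large $N$, (4) and (5) show that $\gamma_{N+b},\dots,\gamma_{N+rb}$ are distinct and have equal denominator vectors. This proves part 1.

For part 2, take a triangulation $U$ without self-folded triangles [FST, Lemma 2.13], and its twists $U_N$. By additivity, $\Phi$ agrees on the cone spanned by the arcs of $U_N$ with one of its finitely many linear pieces. Some piece $\Lambda$ serves for a set of large $N$ contained in no affine hyperplane. Each $\eta_i$ crosses $U$, so (5) gives $\Lambda a(\eta_i)=\Phi(\eta_i)$. By (4), $\Lambda$ is singular. The denominator vectors of these clusters $U_N$ lie in its image. ∎

**Example 3.1.** For $g+h\ge4$, consider the following arcs from the corner $LA$ to the corner $CL$:

$$D_3YYD_2\,L\,B_3ZZB_4\,L\,D_1YYD_4\,A_1ZZB_1\,C_1YYD_5\,A_2ZZB_2,$$

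$$D_3YYD_4\,A_1ZZB_1\,C_1D_1\,L\,B_5A_3\,D_6YYC_2\,B_2ZZA_2\,D_5YYD_2\,L\,B_4ZZB_3.$$

Their crossing vectors are $(2,4,1,5,2,6,6)$ and $(3,5,2,6,2,6,6)$. Subtracting the occurrences of the words (3) gives $(2,4,1,5,2,3,3)$ for both. The coordinates inside the monogons also agree.

## 4. Corner coordinates

From now on, every loop of $T$ is separating. Cutting along the loops divides $S$ into *pieces*, whose adjacency graph is a tree.

Number the corners of a triangle $1,2,3$ counterclockwise. Corner $i$ has *entry side* $(i-1,i)$ and *exit side* $(i,i+1)$. Order the corners around a marked point so that the exit side of one is the entry side of the next. Define

$$e_i=t_i+[-a_{i,i+1}]_+,\qquad w_i=n_i+t_{i-1}-e_i.$$

The sum of the $e_c$ at a puncture is the number of ends there. Since the system is noncrossing, $[w_i]_+=n_i+t_{i-1}$ and $[-w_i]_+=e_i$. Consequently

$$a_{i,i+1}=w_i+[w_{i+1}]_+.\tag{6}$$

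Call a corner *live* if $w\le0$ and *dead* otherwise. A marked point is *live in* a piece if it has a live corner there.

If $c$ has entry side $\beta$, then $n_c=\min([w_c]_+,[a_\beta]_+)$. By (6), $a_\beta\ge w_{c'}$ for each corner $c'$ with exit side $\beta$. Thus $\min n_c=[\min w_c]_+$ over any sector without the exterior corner, and also over all corners at a puncture.

At a puncture $p$, choose a corner $o_p$ minimizing $w$. At a boundary point, let $o_p$ be the exterior corner. The *front* of a loop $\alpha$ at $p$ is its side not containing $o_p$. Then

$$m_\alpha=\Big[\min_{\text{front sector}}w_c\Big]_+.$$

Call $\alpha$ *active* if $m_\alpha>0$ and *passive* otherwise. An active loop *faces* the adjacent piece on its front, and *faces away from* the other adjacent piece. Two facts follow from the definitions:

- At most one loop at $p$ faces a given piece, and then $p$ is not live in that piece.
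- A loop at $p$ lying in front of an active loop at $p$ is active.

### Counting nooses

Let $\alpha\in T$ join a puncture $p$ to $q\ne p$. Let $j$ count the nooses around $\alpha$ that enclose $p$. If $p$ is inner, then $j=[-a_\ell]_+$.

Otherwise list the corners at $p$ as $c_1,\dots,c_s$, starting and ending at $\alpha$. Let $b_-$ and $b_+$ be the corners at $q$ just before and after $\alpha$. The triangles along $\alpha$ are $\Delta_-$, containing $b_-$ and $c_1$, and $\Delta_+$, containing $c_s$ and $b_+$. Following the strands around $p$ gives

$$j=\Big[\min\big(t_{b_-},\ t_{b_+},\ n_{c_i}-[a_\alpha]_+\ (1<i<s)\big)\Big]_+.$$

Equivalently,

$$j=\big[\lambda-[a_\alpha]_+\big]_+,\qquad\lambda=\min(\lambda_0,w_{c_1},\dots,w_{c_{s-1}}),\qquad\lambda_0=e_{b_+}+[a_\alpha]_+.\tag{7}$$

The equivalence follows from the comparison of $n$ with $w$ above and two observations. First, $[w_{c_1}]_+=n_{c_1}+t_{b_-}$, where $n_{c_1}\le[a_\alpha]_+$, with equality if $t_{b_-}>0$. Second, if $e_{b_+}>t_{b_+}$, the exit side of $b_+$ is uncrossed, so $w_{c_{s-1}}\le t_{b_+}+[a_\alpha]_+$.

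If $j>0$, then $w_{c_s}=a_\alpha$ is the unique minimum at $p$, and all other corners at $p$ are dead. Hence $o_p=c_s$, the arc $\alpha$ is determined by $p$, and all loops at $p$ are active.

These formulas extend $\sigma$ to a continuous piecewise linear map on $\mathbb R^T$.

## 5. Reduction to an inequality

A *P-matrix* is a square matrix whose principal minors are all positive.

**Lemma 5.1** (Fujisawa–Kuh [FK]). *A continuous map $f:\mathbb R^n\to\mathbb R^n$ with finitely many affine pieces, whose linear parts are P-matrices, is a homeomorphism.*

*Proof.* The component $f_1$ increases in $z_1$, with slopes bounded below by a positive constant. So $(f_1,z_2,\dots,z_n)$ is a global piecewise affine coordinate system. With $f_1$ fixed, the linear parts of $(f_2,\dots,f_n)$ are Schur complements of P-matrices, hence P-matrices. Use induction. ∎

Fix a finite rational hyperplane arrangement in $\mathbb R^T$, including all $a_\alpha=0$ and $a_\alpha=a_\beta$. Choose it so that, on each open chamber, all our functions are linear and all their signs and comparisons are constant. We work in one chamber, and argue geometrically at an even integer point far from its walls.

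Let $\delta$ denote the derivative in a direction $v=\delta a$. Let $x$ be a real function on the marked points, zero on the boundary. Write $x_i$ for its value at the vertex of corner $i$. Put

- $\varepsilon_\alpha=v_\alpha+x_p+x_q$ for a side $\alpha$ with endpoints $p,q$;
- $y_c=x_p+\delta w_c$ for a dead corner $c$ at $p$;
- $y_\alpha=x_p+\delta m_\alpha$ for an active loop $\alpha$ at $p$.

Differentiating (6) gives

$$\begin{array}{ll}\text{no live corner:}&y_1=\tfrac12(\varepsilon_{12}+\varepsilon_{31}-\varepsilon_{23}),\\ \text{only 1 live:}&y_2=x_1+\varepsilon_{23}-\varepsilon_{31},\quad y_3=-x_1+\varepsilon_{31},\\ \text{only 1, 2 live:}&y_3=-x_1+\varepsilon_{31}.\end{array}\tag{8}$$

**Lemma 5.2.** *Let $\alpha$ face $\Pi$, and let $c$ be the first corner minimizing $w$ in its front sector, so that $y_\alpha=y_c$. One of the following holds.*

1. *The corner $c$ is outside $\Pi$, and $y_c=y_\beta$ for a loop $\beta$ facing away from $\Pi$.*
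2. *It lies in a triangle of $\Pi$ with no live corner.*
3. *It is corner 3 of a triangle of $\Pi$ whose only live corner is 1, and side $31$ is not a loop.*

*Proof.* If $c$ is outside $\Pi$, it minimizes $w$ in the front sector of such a loop $\beta$. Otherwise label $c$ as corner 3.

If $c$ begins the sector, then corner 2 ends it, and is dead. If not, the corner $c'$ preceding $c$ has $w_{c'}>w_c$. Then $w_2+w_3=a_{23}\ge w_{c'}>w_3$, so again corner 2 is dead. Finally, a live corner of $\Pi$ is not at the base of $\alpha$. ∎

Suppose that $\varepsilon$ vanishes on all sides in $\Pi$ except loops facing $\Pi$, that $y$ vanishes on loops facing away, and that $x$ vanishes at points live in $\Pi$. A triangle has at most one side facing $\Pi$. So Lemma 5.2 and (8) give

$$\max_{\alpha\text{ facing }\Pi}|y_\alpha|\le\tfrac12\max_{\alpha\text{ facing }\Pi}|\varepsilon_\alpha|.\tag{9}$$

**Proposition 5.3.** *The map $\Phi$ is a homeomorphism of $\mathbb R^T$.*

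*Proof.* Take $x=0$. Suppose that $v\ne0$ satisfies $v_\alpha=\theta_\alpha\,\delta m_\alpha$ with all $\theta_\alpha\in[0,1]$. Follow loops with $y\ne0$ towards their fronts in the tree of pieces. We reach a piece faced by such a loop, with no such loop facing away. This contradicts (9).

Thus, if $M$ is the Jacobian of $m$, then $\det(I-\operatorname{diag}(\theta)M)$ is nonzero on the whole cube, hence positive. Its values at the vertices of the cube are the principal minors of $I-M$. Apply Lemma 5.1. ∎

Call a chamber *admissible* if $\Phi_r<\Phi_\ell$, and hence $a_r<a_\ell$, for each self-folded triangle. From now on the chamber is admissible, $x$ vanishes at inner punctures, and $v$ is determined by

$$\delta\Phi+\sum_px_p\chi_p=0.\tag{10}$$

This says that $\varepsilon_\alpha=0$ for non-loops, $\varepsilon_\alpha=x_p$ for a passive loop at $p$, and $\varepsilon_\alpha=y_\alpha$ for an active loop.

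Call a non-inner puncture *shielded* if a closed curve goes around it or a $T$-noose encloses it. Any other non-inner puncture $q$ has a live corner, and $\sigma_q=\sum_\Pi\sigma_q^\Pi$. Here $\sigma_q^\Pi$ is the sum of the $e_c$ at $q$ in $\Pi$, minus the number of $T$-nooses based at $q$ around arcs of $\Pi$. It vanishes unless $q$ is live in $\Pi$.

**Lemma 5.4.** *Suppose that $x$ also vanishes at shielded punctures, and that $\varepsilon=0$ on loops facing away from $\Pi$. Suppose that $x_q\ne0$ for some $q$ live in $\Pi$. Then*

$$R_\Pi:=\sum_qx_q\,\delta\sigma_q^\Pi+\frac12\sum_{\substack{\beta\text{ passive}\\ \text{bounding }\Pi}}\varepsilon_\beta^2\ \ge\sum_{q\text{ live in }\Pi}x_q^2.$$

*If equality holds, all loops bounding $\Pi$ are based at one puncture $q$ with $x_q\ne0$, and at least two of them are passive.*

We prove this in Section 6.

**Proposition 5.5.** *The linear map $J:x\mapsto\delta\sigma-x$, indexed by the non-inner punctures, is a P-matrix.*

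*Proof.* Let $p$ be shielded. If a closed curve goes around $p$, add another. Otherwise $p$ is enclosed by a noose around an arc $\alpha$ with $a_\alpha<0$; replace one copy of $\alpha$ by another noose. Either operation adds $\chi_p$ to $\Phi$, subtracts 2 from $\sigma_p$, and fixes the other $\sigma_q$. So column $p$ of $J$ is the $p$-th unit vector.

It therefore suffices to show that, for every $x\ne0$ vanishing at shielded punctures, some $q$ has $x_q(Jx)_q>0$. For then no principal submatrix on unshielded punctures has a real eigenvalue $\le0$.

For a piece $\Pi$ incident with $p$, let $h_p(\Pi)$ be minus the number of active loops at $p$ having $\Pi$ in front, if there are any. Otherwise let $h_p(\Pi)$ be 0 if $p$ is live in $\Pi$, and 1 if not. The pieces form a tree, and those at $p$ are connected by loops at $p$. Hence there is a function $H$ on pieces such that, for every $p$, $H-h_p$ is constant on the pieces at $p$.

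Call a piece *nontrivial* if some $q$ with $x_q\ne0$ is live in it, or some loop with $\varepsilon\ne0$ faces it. Let $\mathcal S$ be the set of nontrivial pieces of least height $H$. For $\Pi\in\mathcal S$, minimality gives:

- loops facing away from $\Pi$ have $\varepsilon=0$;
- if a passive loop at $q$ bounds $\Pi$ and $x_q\ne0$, then $q$ is live in $\Pi$;
- if $q$ is live in $\Pi$ and $x_q\ne0$, then all pieces in which $q$ is live belong to $\mathcal S$.

By (9), every $\Pi\in\mathcal S$ has a live puncture with $x_q\ne0$. Let $V$ be the set of all these punctures.

Suppose $q\in V$ is live in $L_q$ pieces. The passive loops at $q$ are the edges of the subtree spanned by those pieces. Every leaf is one of them, so their degrees in this subtree sum to at most $2L_q-2$. Therefore

$$\sum_{q\in V}x_q(Jx)_q\ \ge\ \sum_{\Pi\in\mathcal S}\Big(R_\Pi-\sum_{q\text{ live in }\Pi}x_q^2\Big).$$

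By Lemma 5.4, every summand on the right is nonnegative. If one vanishes, some $q\in V$ has passive loops. A leaf of its subtree is bounded by exactly one passive loop at $q$, and so gives a positive summand. ∎

**Proof of Theorem A.** Let $\Gamma$ and $\Gamma'$ have the same denominator vector $d$. At an inner puncture $p$, both have $\nu_p=d_\ell-d_r$. Changing their tags at $p$ interchanges these two coordinates. So we may assume $\nu_p\ge0$ at all inner punctures.

For real vectors $k$ indexed by the non-inner punctures, define

$$a(k)=\Phi^{-1}\Big(d-\sum k_p\chi_p\Big),\qquad G_p(k)=\min\big(k_p,\ \sigma_p(a(k))-k_p\big).$$

Subtracting $k_p\chi_p$ preserves $d_r\le d_\ell$, so $a(k)$ always lies in the closure of an admissible chamber. Each linear part of $G$ is thus obtained from some $J$ by replacing certain rows with the corresponding rows of the identity. It is a P-matrix, so $G$ is injective by Lemma 5.1.

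The pairs $(a,k)$ and $(a',k')$ from Lemma 2.1 satisfy $a=a(k)$, $a'=a(k')$ and $G(k)=G(k')=0$. Hence they coincide, and $\Gamma=\Gamma'$. ∎

## 6. Proof of Lemma 5.4

A loop bounding $\Pi$ whose base $q$ is live in $\Pi$ has $\varepsilon\in\{0,x_q\}$. Differentiating (6), we find that $\sum x_i\,\delta e_i$ over a triangle equals

$$\begin{array}{ll}2x_1^2-x_1(\varepsilon_{12}-\varepsilon_{23}+\varepsilon_{31})&\text{if only 1 is live},\\ x_1^2+x_2^2-x_1\varepsilon_{12}+x_2(\varepsilon_{31}-\varepsilon_{23})&\text{if only 1, 2 are live},\\ \sum_i x_i(x_i+x_{i+1}-\varepsilon_{i,i+1})&\text{if all are live}.\end{array}\tag{11}$$

### Step 0. Two exceptional pieces

Suppose $\Pi$ is a triangle with all vertices at $q$. If one or two corners are live, (11) shows that $R_\Pi/x_q^2$ is 2 plus a contribution of $-\frac12$ or $\frac32$ from each passive side. At most two contributions are negative. If all corners are live, $R_\Pi\ge\frac92x_q^2$. The lemma follows.

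Suppose $\Pi$ is self-folded with base $q$. Since $q$ is live and $a_r<a_\ell$, we have $a_r<0$. Then $\sigma_q^\Pi=-a_r$. The loop $\ell$ is passive, since otherwise (7) would show that $q$ is shielded. So $R_\Pi=\frac32x_q^2$.

In any other piece, each triangle $\Delta$ has at most one loop side. Let $\varepsilon_\Delta$ be the value of $\varepsilon$ on that side, or 0 if there is none.

### Step 1. Splitting into triangles

Call $\Delta$ *special* if it is the triangle $\Delta_+$ in (7) for some $j>0$. Call its corner $b_+$ special as well. Put

$$R_\Delta=\sum_ix_i\,\delta e_i+\tfrac12\varepsilon_\Delta^2,$$

subtracting $x_q\,\delta j$ if $\Delta$ is special with $b_+$ at $q$. Then

$$R_\Pi=\sum_\Delta R_\Delta-\tfrac12\sum_{\alpha\text{ facing }\Pi}\varepsilon_\alpha^2.\tag{12}$$

For nonspecial triangles, (11) gives the following bounds. The table also names their live corners.

| live corners | names | $R_\Delta$ |
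|---|---|---|
| none | | $=\frac12\varepsilon_\Delta^2$ |
| 1 | *single* | $\ge\frac32x_1^2$, and $=2x_1^2$ if $\varepsilon_\Delta=0$ |
| 1, 2 | *first*, *second* | $\ge x_1^2+\frac12x_2^2$, and $=x_1^2+x_2^2$ if $\varepsilon_\Delta=0$ |
| 1, 2, 3 | *full* | $=\frac12\sum x_i^2-\frac12\varepsilon_\Delta^2+\frac12(\sum x_i)^2$ |

In the third row, if $\varepsilon_{31}=x_1$, the excess over the bound is $\frac12(x_1+x_2)^2$.

### Step 2. Special triangles

Use the notation of (7). In $\Delta_+$, label $b_+$ as 1 and $c_s$ as 3. Corner 2 is dead, since $t_1>0$. We have $x_p=0$, and loops at $p$ bounding $\Pi$ face away, so they have $\varepsilon=0$.

By (6), $\lambda_0=a_{23}-a_{12}$. Also $e_1-j=\lambda_0-\lambda$. Putting $y=\delta\lambda$, we get

$$R_{\Delta_+}=\mu x_q^2-x_qy,$$

where $\mu=1$ if $\varepsilon_{12}=0$, and $\mu=\frac12$ otherwise. There are three cases.

**(a) $\lambda=\lambda_0$.** Then $R_{\Delta_+}=\frac12\varepsilon_{12}^2\ge0$. All ends counted by $e_{b_+}$ belong to these $j$ nooses.

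**(b) $\lambda=w_{c_1}<\lambda_0$.** Then $j=t_{b_-}$, so no other noose leaves $b_-$ across the opposite side. Hence $\Delta_-$ is not special. Its corner $c_1$ is dead, so $b_-$ is single or second. Use the labelling of $\Delta_-$ and (8).

- **(b1)** If $b_-$ is single, then $y=x_q-\varepsilon_{31}$. Either $y=0$, or $y=x_q$ and $R_{\Delta_-}=2x_q^2$. We absorb $R_{\Delta_+}$ into $R_{\Delta_-}$, which remains at least $\frac32x_q^2$. There is no loss if $\mu=1$.
- **(b2)** If $b_-$ is second, then $y=-x_1$. If $\varepsilon_{\Delta_-}\ne0$, the loop is side $12$, so $x_1=x_q$ and $R_{\Delta_+}\ge\mu x_q^2$. Otherwise
$$R_{\Delta_+}+R_{\Delta_-}=(\mu+1)x_q^2+x_qx_1+x_1^2\ge(\mu+\tfrac14)x_q^2+\tfrac23x_1^2.$$

**(c) Otherwise**, let $c_i$, with $i\ge2$, be the first minimizer. Then $y=y_{c_i}$, and the proof of Lemma 5.2 applies to $c_i$. In particular, $y=0$ if $c_i$ is outside $\Pi$. We use

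$$R_{\Delta_+}\ge(\mu-\tfrac13)x_q^2-\tfrac34y^2.$$

### Step 3. Paying the negative terms

A *pointer* is a corner of $\Pi$ selected in case (c), or selected in Lemma 5.2 for a loop facing $\Pi$. The negative terms in (12) and (c) cost at most $\frac34y_c^2$ for each pointer $c$. We charge this to the triangle containing $c$.

Each marked point $p$ has at most one pointer. Indeed, there is at most one of each kind, and the two kinds require $o_p\in\Pi$ and $o_p\notin\Pi$ respectively.

In a triangle without live corners, $|y_c|=\frac12|\varepsilon_\Delta|$. If this is nonzero, the triangle has only two distinct vertices. So at least $\frac18\varepsilon_\Delta^2$ remains. Any other pointer is corner 3 of a triangle with a single corner, and costs at most $\frac34x_1^2$.

We now distribute what remains. Giving a *share* $u$ to a corner at $q$ means reserving $ux_q^2$. The following shares are available simultaneously.

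| corner | share |
|---|---|
| single | $\frac54$, or $\frac34$ if its triangle contains a pointer |
| first | $1$, or $\frac23$ if its triangle is $\Delta_-$ in (b2) |
| second | $\frac12$ |
| full | $\frac12$ for each distinct vertex of the triangle |
| special | $0$ in (a) and (b1); $\mu-\frac13$ in (b2) and (c) |

We need one more observation.

**(∗)** *Suppose corner 1 of a triangle is live, and corner 3 is a pointer or is $c_1$ in (b2). Then the corner preceding 1 around its vertex either is live, or is corner 2 of the associated $\Delta_+$ and has an entry side with $a\le0$.*

Indeed, let $\beta$ be side $31$, so $w_3=a_\beta$. Let $c'$ follow corner 3 around its vertex. If $c'$ belongs to the list over which the minimum was taken, then $w_{c'}\ge a_\beta$, and (6) gives the first alternative. Otherwise, since $\beta$ is not a loop, $c'=c_s$. In $\Delta_+$ we then have $a_\beta=\lambda\le\lambda_0=a_\beta-a_{12}$, which gives the second.

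### Step 4. Each puncture receives at least 1

Let $q$ be live in $\Pi$, with $x_q\ne0$. Order its corners in $\Pi$ cyclically, skipping the sectors outside $\Pi$. Thus a corner whose exit side is a loop is followed by the next corner of its own triangle.

A second or full corner has an entry side with $a\le0$, so its predecessor is live by (6). A special corner has the live predecessor $b_-$, which is not a first corner.

**Case 1: $q$ has a single or first corner $c$.** If $q$ has another nonspecial live corner, its shares total at least $\frac23+\frac12>1$. So assume it has none. Any other live corners are then special and follow $c$ consecutively.

*Suppose $c$ is single.* If its triangle $\Delta$ has no pointer, its share is $\frac54$. Otherwise apply (∗).

If the second alternative holds and the entry side there is a loop, then the noose is based at $q$ and $y=-x_q$. The pointer then need not be charged, and $c$ keeps $\frac54$.

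In the remaining cases, the run of live corners starting at $c$ covers the whole cycle, except possibly the predecessor of $c$. All arcs separating these corners are non-loops, so no loop at $q$ bounds $\Pi$.

Moreover $\varepsilon_\Delta=0$. Otherwise side $23$ would be a loop facing $\Pi$, based at the vertex $p$ of the pointer. The first alternative of (∗) would hold, so the successor of $c$ would be special. Its noose would enclose $p$, giving $o_p\in\Pi$, a contradiction. Thus $c$ can receive $2-\frac34>1$.

*Suppose $c$ is first.* Then it is the only live corner at $q$ in $\Pi$. Its triangle is not $\Delta_-$ in (b2). Otherwise (∗) would force $\Delta_-$ and $\Delta_+$ to share all three sides, making $S$ a thrice-punctured sphere. So the share of $c$ is 1.

Some passive loop at $q$ bounds $\Pi$. Otherwise $c$ would be the only live corner at $q$ in all of $S$. In its triangle $w_2=a_{23}-a_{31}$ is nonzero, hence negative. Formula (7) for side $12$ would then show that $q$ is shielded.

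Consider the triangle of $\Pi$ along this passive loop.

- If it has no live corner, it has $\frac18x_q^2$ to spare.
- If only the corner opposite the loop is live, the triangle is not special, contains no pointer, and is not used in (b1). It has $\frac16x_q^2$ to spare, because
$$2x_1^2+x_1x_q+\tfrac12x_q^2\ge\tfrac54x_1^2+\tfrac16x_q^2.$$
- Otherwise it is the triangle of $c$, and the loop is side $31$. In this case say that $q$ has *type I*.

Thus in Case 1 the total is at least 1, and it exceeds 1 except possibly in type I.

**Case 2: $q$ has no single or first corner.** Every live corner has a live predecessor, so the whole cycle is live.

A special corner at $q$ then has $\mu=1$, since otherwise its successor would be dead. It is not in case (b1). Nor is it in case (a): there its exit side has $a>0$ and carries no noose based at $q$, so its successor could not be second, full or special. Its share is therefore $\frac23$.

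Since $\Pi$ is not self-folded, $q$ meets at least two of its triangles. So the total is at least 1. It equals 1 only if $q$ meets exactly two triangles and has no special corner. In this case say that $q$ has *type II*.

This proves the inequality.

### Step 5. Equality

Suppose equality holds. Every live $q$ with $x_q\ne0$ has type I or II, and all unused remainders vanish.

Let $q$ have type II. Its triangles $\Delta,\Delta'$ share the two non-loop sides at $q$. Suppose $q$ has a second corner in $\Delta$. Neither other corner of $\Delta$ is at $q$. If $\varepsilon_\Delta=0$, then $\frac12x_q^2$ is unused. So side $31$ is a passive loop at a puncture $r$ with $x_r\ne0$. Now $r$ has a first corner in $\Delta$. It also has a nonspecial live corner in $\Delta'$, since the corners of $\Delta'$ at $q$ are second or full. Its total exceeds 1, a contradiction. Hence both triangles are full.

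Type I is now impossible. The remainder $\frac12(x_1+x_2)^2$ would vanish, giving a second corner at a puncture with $x\ne0$.

So some $q$ has type II, and $x_1+x_2+x_3=0$ in both its triangles. Another vertex $r$ of $\Delta$ therefore has $x_r\ne0$. It has type II, with the same two triangles. If these had three distinct vertices, they would share all their sides and form a thrice-punctured sphere. Thus $\Pi=\Delta\cup\Delta'$ has just the vertices $q,r$, and each triangle has a loop. Both loops have $a\le0$, so they are passive.

If the loops had different bases, then $2x_q+x_r=x_q+2x_r=0$, which is impossible. So they have the same base. This proves Lemma 5.4 and completes the proof of Theorem A. ∎

## References

- [BM] A. B. Buan, R. J. Marsh, *Denominators in cluster algebras of affine type*, arXiv:0805.0439.
- [CK] P. Caldero, B. Keller, *From triangulated categories to cluster algebras II*, Ann. Sci. École Norm. Sup. 39 (2006).
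- [Fe] J. Fei, *Hessian defect, compatibility degree, and canonical decomposition*, arXiv:2503.12700.
- [FG1] C. Fu, S. Geng, *On indecomposable τ-rigid modules over cluster-tilted algebras of tame type*, arXiv:1705.10939.
- [FG2] C. Fu, S. Geng, *Denominator conjecture for some surface cluster algebras*, arXiv:2407.11826.
- [FG3] C. Fu, S. Geng, *On denominator conjecture for cluster algebras of finite type*, preprint, 2024.
- [FK] T. Fujisawa, E. S. Kuh, *Piecewise-linear theory of nonlinear networks*, SIAM J. Appl. Math. 22 (1972).
- [FST] S. Fomin, M. Shapiro, D. Thurston, *Cluster algebras and triangulated surfaces. Part I: Cluster complexes*, Acta Math. 201 (2008).
- [FT] S. Fomin, D. Thurston, *Cluster algebras and triangulated surfaces. Part II: Lambda lengths*, Mem. Amer. Math. Soc. 255 (2018).
- [FZ1] S. Fomin, A. Zelevinsky, *Cluster algebras: notes for the CDM-03 conference*, Current Developments in Mathematics, 2003.
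- [FZ2] S. Fomin, A. Zelevinsky, *Cluster algebras IV: Coefficients*, Compos. Math. 143 (2007).
- [M] L. Mosher, *Tiling the projective foliation space of a punctured surface*, Trans. Amer. Math. Soc. 306 (1988).
- [RS] D. Rupel, S. Stella, *Some consequences of categorification*, arXiv:1712.08478.
- [SZ] P. Sherman, A. Zelevinsky, *Positivity and canonical bases in rank 2 cluster algebras of finite and affine types*, Mosc. Math. J. 4 (2004).
- [Y] T. Yurikusa, *Dimension vectors of τ-rigid modules and f-vectors of cluster monomials from triangulated surfaces*, arXiv:2410.00133.
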